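\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\LL{\mathcal{L}}
\newcommand\EE{\mathcal{E}}
\newcommand\A{\mathcal{A}}
\newcommand\V{\mathcal{V}}
\newcommand\pp{\mathfrak{p}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{The number of real zeroes of the de Bruijn--Newman functions at negative time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_t$ be de Bruijn's deformation of the Riemann xi function under the heat flow. Rodgers and Tao proved Newman's conjecture $\Lambda\ge0$, which says that $H_t$ has a non-real zero whenever $t<0$.

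We determine, up to constants, how many zeroes remain real. Uniformly for $t$ in any bounded interval $[-t_0,0]$, the number of zeroes of $H_t$ in $[0,T]$ is comparable to $T\min(\log T,|t|^{-1/2})$. Thus for fixed $t<0$ the number of real zeroes has exact order $T$, out of about $T\log T$ in all, and the zeroes leave the real axis on the time scale $1/\log^2T$. The proof is unconditional. It views $H_t$ as a windowed Fourier transform of $\zeta$, and shows that this transform is rarely small on a large disc.
\end{abstract}

\maketitle

\section{Introduction}

For real $t$, let
$$H_t(z):=\int_0^\infty e^{tu^2}\Phi(u)\cos(zu)\,du,\qquad \Phi(u):=\sum_{n\ge1}(2\pi^2n^4e^{9u}-3\pi n^2e^{5u})e^{-\pi n^2e^{4u}},$$
so that $8H_0(z)=\xi(\frac12+\frac{iz}2)$ is the Riemann xi function. By the work of de Bruijn \cite{debr} and Newman \cite{newman}, there is a real number $\Lambda$ such that $H_t$ has only real zeroes if and only if $t\ge\Lambda$. The Riemann hypothesis is the statement $\Lambda\le0$. For upper bounds on $\Lambda$, see \cite{polymath,pr}.

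Newman conjectured that $\Lambda\ge0$. After a series of numerical bounds, the best of which used the method of Csordas, Smith and Varga \cite{csv}, this was proved by Rodgers and Tao \cite{rt}. Dobner \cite{dobner} gave a second proof, which produces infinitely many non-real zeroes for each $t<0$ and applies to the extended Selberg class; see \cite{realdim} for a further extension. His zeroes lie at distance about $|t|\log T$ from the real axis at height $T$, and he notes that his approximation to $H_t$ does not reach the axis itself.

The inequality $\Lambda\ge0$ cannot be improved without disproving the Riemann hypothesis. One can, however, ask how badly the zeroes fail to be real when $t<0$. Let $N_t(T)$ be the number of zeroes of $H_t$ in $[0,T]$, counted with multiplicity. Our main result gives its order of magnitude.

\begin{theorem}\label{main}
Let $t_0>0$. For $T$ sufficiently large in terms of $t_0$, and all $-t_0\le t\le0$, one has
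$$N_t(T)\asymp_{t_0}T\min\left(\log T,|t|^{-1/2}\right).$$
The lower bound holds even for the number of sign changes.
\end{theorem}

There are $\asymp T\log T$ complex zeroes with $|z|\le T$ (Lemma \ref{total}). Hence we obtain the following.

\begin{corollary}
In the same range, the proportion of the zeroes of $H_t$ in $|z|\le T$ that are real is $\asymp_{t_0}(1+|t|^{1/2}\log T)^{-1}$. In particular, it tends to zero if and only if $|t|\log^2T\to\infty$.
\end{corollary}

This contains the theorem of Rodgers and Tao. At $t=0$, Theorem \ref{main} is Selberg's theorem \cite{selberg} that a positive proportion of the zeroes of $\zeta$ lie on the critical line.

We next describe the proof. After rescaling by $|t|^{1/2}$ and normalizing, $|H_t|$ is the modulus of a Gaussian windowed Fourier transform $V$ of $\zeta$. Near the real axis, $V$ is essentially a smooth sum of $n^{-1/2-i\tau}$ over $n$ of size about $T^{1/2}$. By Jensen's formula, a disc of radius $r$ contains $O(r^2)$ zeroes unless $V$ is abnormally small throughout it. Such a disc covers a length $r$ of the axis. To get $O(1)$ real zeroes per unit length, we therefore need the probability of this smallness to be summable in $r$. We shall obtain the bound $O(r^{-3/2})$.

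There are two difficulties. First, the typical size of $V$ is below its root mean square by a fourth root of an iterated logarithm, as Harper discovered for zeta sums \cite{harper1,harper2}. We must find this size up to a factor depending only on $r$. Second, the length $T^{1/2}$ is just too long for the fourth moment to be computed by orthogonality once any weight is inserted.

For the first difficulty we use barriers on partial Euler products. The idea of approximating a smoothed barrier by a short Dirichlet polynomial inside a Perron-type integral, and of using it to absorb the losses from larger primes, is taken from Harper \cite{harper3}. He proves sharp lower bounds for the low moments of zeta sums of length up to $T^{0.499}$, and announces longer ranges for character sums. We need a lower bound with probability close to one. For this we also mollify the small primes, which splits a disc of radius $r$ into about $r^{1.9}$ nearly independent cells. For the second difficulty we prove a twisted fourth moment inequality by Poisson summation and Weil's bound, in the spirit of \cite{hy,bcr}. The sign changes are then detected by the method of Hardy--Littlewood and Selberg.

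\begin{remark}
We do not obtain an asymptotic formula. It is natural to expect $N_t(T)\sim c(t)T$ for fixed $t<0$, but this seems to need the limiting distribution of zeta sums of length $T^{1/2}$.
\end{remark}

\subsection{Notation}

Implied constants may depend on $t_0$. The letter $C$ denotes a constant that may change from line to line. The exponents $B,q\ge1$ are arbitrary but fixed. Implied constants may depend on both, and $C$ may depend on $q$ but not on $B$. We fix a smooth even $\eta\colon\R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put
$$h:=|t|^{1/2},\quad \LL:=h\log T,\quad L:=\log\LL,\quad \nu:=L^{-1/4},\quad \lambda_0:=\LL/2,\quad \Delta:=\LL/L.$$
Except in Lemma \ref{total} and at the very end of the paper, we assume that $\LL\ge C_0$, where $C_0$ is a constant to be chosen last. In particular $T$ is large. A quantity is \emph{negligible} if it is $O(\LL^{-B})$ for every $B$.

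We let $\tau$ be random with density $\Omega(\tau/T)/T$, where $\Omega$ is a fixed smooth function, positive on $(\frac12,3)$ and zero elsewhere. We write $\P_T$, $\E_T$ and $\|\cdot\|_T$ for probability, expectation and $L^2$ norm with respect to $\tau$. Set
$$f(u):=\zeta(\tfrac12+i\tau+ihu),\qquad V(x,\lambda):=\frac1{\sqrt\pi}\int_\R f(u)e^{-(u-x)^2+i\lambda u}\,du.$$

\section{$H_t$ as a windowed Fourier transform}

For $t'<t$, the Fourier transform of the Gaussian gives
\begin{equation}\label{heat}
H_{t'}(z)=\frac1{\sqrt{4\pi}}\int_\R e^{-v^2/4}H_t\left(z+v(t-t')^{1/2}\right)dv.
\end{equation}

\begin{lemma}\label{total}
For $-t_0\le t\le0$ and large $R$, the number $n_t(R)$ of zeroes of $H_t$ in $|z|\le R$ is $\asymp R\log R$.
\end{lemma}

\begin{proof}
Since $\Phi(u)\asymp\exp(9u-\pi e^{4u})$ for $u\ge0$, we have $H_t(0)\asymp1$ and $\log\max_{|z|\le R}|H_t|=\log H_t(iR)\asymp R\log R$. Jensen's formula gives $n_t(v)\ll v\log(2+v)$ for all $v>0$. As $H_t$ is even of order one, its Hadamard product gives
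$$R\log R\ll\int_0^\infty\frac{n_t(v)R^2}{v(v^2+R^2)}\,dv.$$
The ranges $v\le\delta R$ and $v\ge R/\delta$ contribute $O(\delta R\log(R/\delta))$. Fixing a small $\delta$, we get $n_t(R/\delta)\gg R\log R$.
\end{proof}

Let $\alpha(s):=\frac12\log\frac s{2\pi}$, and define
$$\lambda_\tau:=h\Re\alpha(\tfrac12+i\tau)=\lambda_0+O(1),\qquad \tau':=\tau+\tfrac{h^2}2\Im\alpha(\tfrac12+i\tau)=\tau+\tfrac{\pi h^2}8+O(\tfrac hT).$$

\begin{lemma}\label{transform}
For $T/2\le\tau\le3T$ there are a complex number $c_\tau$ with $|c_\tau|=e^{O(T)}$, and a real number $c'_\tau=O(1)$, such that $F_\tau(w):=c_\tau e^{c'_\tau w}H_t(2\tau'+2hw)$ satisfies
\begin{equation}\label{FV}
F_\tau(x+iy)=e^{y^2-2ixy}\left(V(x,\lambda_\tau+2y)+O(T^{-1/3})\right)
\end{equation}
for $|x|\le\log^2T$ and all $y$. Moreover there is a holomorphic function $G(s)\ll T$ on $0\le\Re s\le6$, $T/2\le\Im s\le3T$, with $|G-1|\le0.21$ on $\Re s=3$ and
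$$G(\tfrac12+i\tau)=e^{-\lambda_\tau^2/4}F_\tau(-i\lambda_\tau/2).$$
\end{lemma}

\begin{proof}
Write $\xi=\gamma\zeta$ and $\xi_t(\frac12+\frac{iz}2):=8H_t(z)$. By \eqref{heat} and a contour shift, for all $s,s'$,
$$\xi_t(s')=\frac1{\sqrt\pi}\int_\R\xi(s+ihu)e^{(s+ihu-s')^2/h^2}du.$$
For $s$ in the stated region put $\alpha=\alpha(s)$ and
$$G_s(w):=\frac{\xi_t(s+h^2\alpha/2+ihw)}{\gamma(s)\exp(h^2\alpha^2/4+ih\alpha w)}.$$
Stirling's formula gives $\gamma(s+ihu)=\gamma(s)\exp(ihu\alpha+O((1+u^2)/T))$ for $h|u|\le T/4$. The remaining $u$ are harmless, since $\xi$ is bounded in vertical strips. With the convexity bound for $\zeta$, we get for $w=x+iy$ and $|x|\le\log^2T$ that
$$G_s(w)=\frac1{\sqrt\pi}\int_{h|u|\le T/4}\zeta(s+ihu)e^{-(u-w)^2}du+O(e^{y^2}T^{-1/3}).$$
Now take $G(s):=G_s(0)$ and $F_\tau(w):=e^{-\lambda_\tau^2/4+i\lambda_\tau w}G_{1/2+i\tau}(w+i\lambda_\tau/2)$, and note that $\zeta(3)<1.203$.
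\end{proof}

\section{Mollifiers and the random model}

From now on $r$ is a parameter with $r_0\le r\le\LL^{9/10}$, where $r_0$ is a large constant. All estimates are uniform in $r$. Define $z_k$ by $h\log z_k=e^kr^{9/10}$, and let $K$ be the largest integer with $h\log z_K\le\LL/L^{20}$. Then
$$K\asymp L,\qquad \frac{\log T}{\log z_K}\asymp L^{20},\qquad \varpi:=\frac1h\prod_{p\le z_K}\Big(1-\frac1p\Big)\asymp e^{-K}r^{-9/10}.$$

For positive rational $a$, write $X(a):=a^{-i\tau}$. We also use the \emph{random model}, in which $X$ is completely multiplicative and the $X(p)$ are independent and uniform on the unit circle. The symbols $\P$, $\E$ and $\|\cdot\|_q$ refer to this model. We call $[a]:=h\log a$ the \emph{frequency} of $X(a)a^{-ihu}$. A finite sum $\sum c_aX(a)$ is \emph{short} if $\sum|c_a|$ and the numerators and denominators of the $a$ are all at most $T^{O(1/L)}$. Integration by parts gives
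\begin{equation}\label{mv}
\E_TX(m/n)=\E X(m/n)+O(T^{-B})\qquad(m,n\le T^{9/10}).
\end{equation}
For $m\ne n$, the same bound holds with a factor $e^{i\lambda_\tau u}$, $|u|\le2\LL$, inserted on the left.

Let $\EE_x(u):=\prod_{p\le x}(1-X(p)p^{-1/2-ihu})^{-1}$. Expanding the logarithm and using $\E\exp(\Re\sum c_pX(p))\le\exp(\frac14\sum|c_p|^2)$ and Mertens' estimates, one finds
\begin{equation}\label{euler}
\Big\|\frac{\EE_x(u+i\sigma/h)}{\EE_x(v)}\Big\|_q\ll(2+h|u-v|\log x)^C,\qquad \Big\|\frac{\EE_{x'}(u)}{\EE_x(u)}\Big\|_q\ll\Big(\frac{\log x'}{\log x}\Big)^C
\end{equation}
for $2\le x\le x'$ and $0\le\sigma\le\min(1/\log x,1/10)$.

We mollify the primes up to $z_0$ by truncating in blocks, as in the Brun--Hooley sieve. For $\theta\in\{\frac12,-1\}$ and $j\ge1$, consider
$$\Pi_j(w):=\prod_{e^{-j}\log z_0<\log p\le e^{1-j}\log z_0}(1-wX(p)p^{-1/2-ihu})^\theta.$$
Let $N_\theta(u)$ be the product over $j$ of the Taylor polynomials of $\Pi_j$ of degree $\lfloor jr^{1/100}\rfloor$, evaluated at $w=1$. Put
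$$M:=N_{1/2}^2,\qquad M^\dagger:=N_{-1}.$$
Then $M$, $M^\dagger$ and $|M|=|N_{1/2}|^2$ are short, with frequencies $O(r^{0.91})$. Also $M(u)=\sum c_nn^{-1/2-ihu}X(n)$ with $c_1=1$ and $|c_n|\le1$.

The sum of $1/p$ over a block is $O(1)$, so $\|\Pi_j(w)^{\pm1}\|_q\ll1$ for $|w|\le5/4$. By Cauchy's formula, the ratio of the $j$th Taylor polynomial to $\Pi_j(1)$ differs from $1$ by $O((4/5)^{jr^{1/100}})$ in $L^q$. The blocks are independent, and hence
\begin{equation}\label{moll}
\|M(u)\EE_{z_0}(u)-1\|_q+\|M^\dagger(u)/\EE_{z_0}(u)-1\|_q\ll r^{-10}.
\end{equation}

Finally, with $W(x):=\eta((hx-\lambda_0)/4\Delta)$, define
$$Z(u):=\sum_nW(\log n)\frac{X(n)}{n^{1/2+ihu}},\qquad \tilde\EE(u):=\sum_{n:\,p|n\Rightarrow p\le z_K}\eta\Big(\frac{100[n]}\Delta\Big)\frac{X(n)}{n^{1/2+ihu}}.$$
Thus $Z$ is supported on $n=T^{1/2+O(1/L)}$.

\begin{lemma}[Crude bounds]\label{crude}
For all real $u,v$ and $z_0\le x\le T$:
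\begin{itemize}
\item[(i)] $\|\EE_{z_0}(u)M(v)\|_q+\|M^\dagger(u)M(v)\|_q\ll(r+|u-v|)^C$;
\item[(ii)] $\|\EE_x(u)M(v)\|_q+\|Z(u)M(v)\|_q\ll(\LL+|u-v|)^C$;
\item[(iii)] $\|f(u)M(v)\|_T+\|Z(u)M(v)\|_T\ll(\LL+|u|+|v|)^C$;
\item[(iv)] $\|\tilde\EE(u)/\EE_{z_K}(u)-1\|_q$ is negligible.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{euler} and \eqref{moll}, since $Z$ is the convolution of $\EE_T$ with a kernel of size $O(\Delta(1+\Delta|v|)^{-B})$.

In (iii), the bound for $Z$ follows from \eqref{mv}, and the bound for $f$ is trivial when $|u|>T^{1/10}$. Otherwise, put $\tau_1=\tau+hu$. Apply the approximate functional equation \cite[Theorem 4.13]{titch} with lengths $(\tau_1/2\pi)^{1/2}T^{\pm\theta}$, and average over $|\theta|\le\frac1{10}$ with a smooth even weight. Removing the resulting cutoff by Fourier inversion gives
$$f(u)\ll T^{-1/6}+\int_\R|Z_1(u+\omega/\LL)|(1+|\omega|)^{-B}d\omega.$$
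Here $Z_1$ is $\sum X(n)n^{-1/2-ihu}$ with a fixed smooth cutoff in $\log n/\log T$, equal to $1$ on $[0,0.65]$ and supported in $[-0.7,0.7]$. Part (ii) holds for $Z_1$ by the same proof, and \eqref{mv} applies.

For (iv), put $\sigma=1/\log z_K$. The function $1_{\omega>0}(1-\eta(100\omega/\Delta))e^{-\sigma\omega/h}$ has negligible Schwartz seminorms, because $\sigma\Delta/h\ge L^{19}$. So $\EE_{z_K}-\tilde\EE$ is the convolution of $\EE_{z_K}(\cdot+i\sigma/h)$ with a kernel whose Schwartz seminorms are negligible. Now use \eqref{euler}.
\end{proof}

We shall often discard terms at the wrong frequency. Suppose that a random function $F$ satisfies $\|F(u)\|\le Q(1+|u|)^C$ in some norm, and has no frequencies in $[-d,d]$, where $d\ge1$. Then for $\phi\in C_c^\infty(\R)$,
\begin{equation}\label{sep}
\Big\|\int F\phi\Big\|\ll Qd^{-B}\int|\phi^{(B)}(u)|(1+|u|)^Cdu\qquad(B\in\mathbb N).
\end{equation}
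Indeed, we may subtract from $\phi$ the function with Fourier transform $\hat\phi(\omega)\eta(\omega/d)$, and Taylor's theorem bounds the difference.

Call $(P,\phi,\lambda)$ \emph{admissible} if the following hold: $P(u)$ is one of $M(u)$, $M(0)$ or $|M(u-s)|$ with $|s|\le\LL$; $\phi$ is supported in $[-\LL,\LL]$ with $\phi^{(j)}\ll_j1$; and $\lambda$ is either $\lambda_\tau$ or a constant with $|\lambda-\lambda_0|\le\Delta/2$. In this case
\begin{equation}\label{fZ}
\Big\|\int(f-Z)(u)P(u)\phi(u)e^{i\lambda u}du\Big\|_T\quad\text{is negligible.}
\end{equation}
This follows from Lemma \ref{crude}(iii) and the proof of \eqref{sep} with $d=\Delta$. The band-limited part of $\phi$ is treated by moving the contour to $\Re s=2$, where $f-Z$ has only frequencies at distance at least $2\Delta$ from $\lambda_0$. The pole of $\zeta$ contributes $O(T^{-B})$.

It remains to record some facts about the large primes. Let
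$$R(u):=\frac{\EE_T(u)}{\EE_{z_K}(u)}={\sum_m}^\flat\frac{X(m)}{m^{1/2+ihu}},\qquad \Upsilon(v):={\sum_m}^\flat m^{-1-ihv},$$
where $\flat$ restricts the prime factors of $m$ to $(z_K,T]$.

\begin{lemma}[Rough numbers]\label{rough}\
\begin{itemize}
\item[(i)] If $g$ is supported in $[-\LL,\LL]$, then $\sum^\flat_{m>1}\frac1m|\int g(u)m^{-ihu}du|^2\ll\varpi\int|g|^2$.
\item[(ii)] For $I=[\lambda_0-\Delta,\lambda_0+\Delta]$ and $g\in C^1(I)$,
$${\sum_{[m]\in I}}^{\flat}\frac{g([m])}m=\varpi\int_Ig+O\big(\LL^{-B}\sup_I(|g|+|g'|)\big).$$
\item[(iii)] $\Upsilon\ll L^{20}$ and $\int_{|v|\le4r}|\Upsilon(v)-1|\,dv\ll L^{21}\varpi$.
\item[(iv)] Up to a negligible error, $\E R(u_1)R(u_2)\overline{R(v_1)R(v_2)}=\prod_{i,j}\Upsilon(u_i-v_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the upper bound sieve, the sum $\sum^\flat_{m>1}1/m$ over those $m$ with $[m]$ in an interval of length $1/\LL$ is $O(\varpi/\LL)$. The Sobolev inequality on such intervals and Plancherel's theorem give (i). Part (ii) follows by partial summation from the fundamental lemma of the sieve \cite[Chapter 6]{fi}, which counts the $m\le x$ in this range with relative error $O(e^{-cL^{20}})$. The prime number theorem gives
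\begin{equation}\label{pnt}
\sum_{x<p\le x'}p^{-1-ihv}=\int_{\log x}^{\log x'}e^{-ihvs}\frac{ds}s+O\big((1+|v|)e^{-c\sqrt{\log x}}\big),
\end{equation}
and the integral is $O(1/(h|v|\log x))$. So $\Upsilon(v)-1\ll L^{20}/(1+h|v|\log z_K)$ for $|v|\le4r$, which gives (iii). In (iv), the Euler factors on the two sides agree up to $1+O(p^{-2})$.
\end{proof}

\section{Barriers}

Put $S_0:=0$ and, for $1\le k\le K$,
$$S_k(u):=\Re\sum_{z_0<p\le z_k}\Big(\frac{X(p)}{p^{1/2+ihu}}+\frac{X(p)^2}{2p^{1+2ihu}}\Big).$$
The summands are independent and centred, of size $O(p^{-1/2})$ and variance $\frac1{2p}+O(p^{-2})$. Hence $\|S_k\|_n\ll\sqrt{nk}$ uniformly in $n\ge1$, and
\begin{equation}\label{walk}
\E e^{\theta S_k}\ll e^{\theta^2k/4}\quad(|\theta|\le3),\qquad |\EE_{z_K}/\EE_{z_0}|^2=(1+O(r^{-10}))e^{2S_K}.
\end{equation}
Fix a smooth $\psi\colon\R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $\widehat{\psi'}(\omega)\ll\exp(-|\omega|^{1/2})$. For a parameter $1\le A\le L^2$, define
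$$\beta_k^+:=k+k^{1/5}+A,\qquad \beta_k^-:=k-k^{1/5},\qquad b^\pm(u):=\prod_{k=1}^K\psi(S_k(u)-\beta_k^\pm).$$
Note that $b^+b^-=b^-$.

\begin{lemma}\label{barrier}\
\begin{itemize}
\item[(i)] There are short real polynomials $\tilde b^\pm(u)$ in $S_1(u),\dots,S_K(u)$, with frequencies in $[-\Delta/100,\Delta/100]$, such that $\|b^\pm-\tilde b^\pm\|_q$ and $\|b^\pm-\tilde b^\pm\|_T$ are negligible.
\item[(ii)] On any interval of length $U\ge1$, one has $b^+\equiv1$ outside an event of $\P_T$-probability $O(Ure^{-A})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Multiply $\hat\psi(\omega)$ by $\eta(\omega/L^5)$. This changes $\psi$, and hence $b^\pm$, by a uniformly negligible amount. The new product is a function $b_1(S_1,\dots,S_K)$ bounded by $2$, of exponential type $L^5$ in each variable. Let $\tilde b^\pm$ be its Taylor polynomial of degree less than $J:=\lceil L^{14}\rceil$. Bernstein's inequality, applied on a line through the origin, gives
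$$|b_1-\tilde b^\pm|\le\frac2{J!}\Big(L^5\sum_k|S_k|\Big)^J.$$
The $L^q$ norm of the right side is $O((CL^{13/2}J^{-1/2})^J)$, which is negligible. The same holds in $L^2(\P_T)$, by H\"older's inequality in $k$ and \eqref{mv} applied to $S_k^{2J}$. Bernstein's inequality also bounds the derivatives of $b_1$ of order $j$ by $2L^{5j}$. Since $z_K^J=T^{O(L^{-6})}$, the polynomial is short and has the stated frequencies.

(ii) Put $x=\beta^+_k$ and $n=\lceil x\rceil\ll L^2$. By \eqref{walk} and Stirling's formula,
$$x^{-2n}\E S_k^{2n}\le(2n)!\,(2x)^{-2n}\E\cosh(2S_k)\ll x^{1/2}e^{k-2x}.$$
By \eqref{mv}, the same holds for $\E_T$. The function $S_k^{2n}$ has frequencies $O(ne^kr)$, so it equals its convolution with a Schwartz kernel at that scale. Its supremum on the interval therefore has expectation $O(Une^kr)$ times the expectation at a point. Hence $S_k$ exceeds $\beta_k^+$ somewhere with probability $O(Urx^{3/2}e^{-2A-2k^{1/5}})$. Now sum over $k$.
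\end{proof}

Let $G_1,G_2,\dots$ be independent centred Gaussians of variance $\frac12$, with partial sums $\Sigma_j$. The next estimates are well known (compare \cite{pp}), and we include a short proof.

\begin{lemma}\label{ballot}
For $x\ge0$ and $n\ge1$,
$$\P(\Sigma_j\le x+j^{1/5}\ \forall j\le n)\ll\frac{1+x}{\sqrt n},\qquad \P(\Sigma_j\le-j^{1/5}\ \forall j\le n)\gg\frac1{\sqrt n}.$$
\end{lemma}

\begin{proof}
We use the classical bound $\P(\max_{j\le n}\Sigma_j\le x)\ll(1+x)/\sqrt n$ \cite[\S5.1]{ll}. Let $d_j:=x\pm j^{1/5}-\Sigma_j$, and let $\sigma$ be the first $j$ with $d_j<0$. Then $\P(\sigma\ge j)\ll(1+x+j^{1/5})/\sqrt j$. The mean overshoot is bounded for Gaussian steps, so optional stopping gives
$$\E[d_n;\sigma>n]=x+O\Big(1+\sum_jj^{-4/5}\P(\sigma\ge j)\Big)=x+O((1+x)^{2/5}).$$
For the plus sign, $\max(d_n,0)$ and $1_{\sigma>n}$ are both decreasing in each $G_j$. By Harris's correlation inequality the left side is $\gg\sqrt n\,\P(\sigma>n)$, which gives the first claim.

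For the minus sign, fix $x$ so large that the left side is at least $1$. Here $\E[d_n^2;\sigma>n]\ll1+\sum_{j\le n}\P(\sigma\ge j)\ll\sqrt n$, so $\P(\sigma>n)\gg n^{-1/2}$ by Cauchy--Schwarz. Prefixing a first step below $-x-1$ gives the second claim.
\end{proof}

Put $W^\pm(u):=e^{2S_K(u)-K}b^\pm(u)$, and
$$\eps(v):=r^{-10}+\sum_{k=1}^Ke^{k-k^{1/5}}\min\Big(1,\frac{e^{-k}}{r^{9/10}|v|}\Big),\qquad\text{so that}\quad\int_{|v|\le4r}\eps(v)\,dv\ll\frac{\log r}{r^{9/10}}.$$

\begin{proposition}[Moments under the barrier]\label{mom}
There is $\pp\asymp\nu^2$ such that, for $|u-v|\le4r$,
\begin{align*}
\E W^-(u)&=\pp(1+O(r^{-10})),&\E W^-(u)W^-(v)&=\pp^2(1+O(\eps(u-v))),\\
\E W^+(u)&\ll A\pp,&\E W^+(u)W^-(v)&\ll A\pp^2(1+\eps(u-v)).
\end{align*}
\end{proposition}

\begin{proof}
Let $D_k:=S_k-S_{k-1}$. Suppose that $F_1,F_2$ and their first three derivatives are $O(e^{3|x|})$. We claim that
\begin{multline}\label{lind}
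\E F_1(D_k(u))F_2(D_k(v))-\E F_1(G_1)\,\E F_2(G_1)\\ \ll e^{-2k}r^{-10}+\min\Big(1,\frac{e^{-k}}{r^{9/10}|u-v|}\Big),
\end{multline}
and that the last term may be omitted if $F_2=1$. To see this, replace the contribution of each prime to $(D_k(u),D_k(v))$ in turn by a Gaussian vector with the same covariance. By Taylor's theorem and the boundedness of exponential moments, each replacement costs $O(p^{-3/2})$. By \eqref{pnt}, the total covariance matrix differs from half the identity by at most a constant times the right side of \eqref{lind}, with the last term occurring only off the diagonal. Linear interpolation between the two covariance matrices proves the claim.

Define $\pp_K^\pm:=1$ and, recursively,
$$\pp_{k-1}^\pm(x):=\E\,e^{2G_1-1}\psi(x+G_1-\beta^\pm_k)\pp_k^\pm(x+G_1).$$
The weight $e^{2G_1-1}$ has mean one and shifts the mean of $G_1$ to $1$. So Lemma \ref{ballot} gives $\pp:=\pp_0^-(0)\asymp K^{-1/2}\asymp\nu^2$ and $\pp_0^+(0)\ll A\pp$. As $K\le k(K-k+1)$, it also gives
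$$\pp_k^\pm(x)\ll(A+k+|x|)\sqrt{k/K}\qquad(1\le k\le K),$$
where $A$ may be replaced by $1$ for the minus sign. The derivatives obey the same bound, since for $k<K$ the function $\pp_k^\pm$ is a Gaussian convolution.

Now put
$$W_k^\pm:=e^{2S_k-k}\,\pp_k^\pm(S_k)\prod_{j\le k}\psi(S_j-\beta_j^\pm),$$
so that $W_0^\pm=\pp_0^\pm(0)$ and $W_K^\pm=W^\pm$. Replacing $D_k$ by $G_1$ in $W_k^\pm$ and averaging gives $W^\pm_{k-1}$. We condition on the primes up to $z_{k-1}$ and apply \eqref{lind}. This bounds $\E W_k^\pm(u)W_k^-(v)-\E W_{k-1}^\pm(u)W_{k-1}^-(v)$ by the right side of \eqref{lind} times
$$\frac kK\,\E\Big[e^{2S_{k-1}(u)-k}(A+k+|S_{k-1}(u)|)\Big]\sup_{x\le k-(k-1)^{1/5}}e^{2x-k}(k+|x|).$$
The expectation is $O(Ak)$, by \eqref{walk} with $\theta=2\pm1/k$. The supremum is $O(ke^{k-2k^{1/5}})$. So the last display is $O(A\pp^2e^{k-k^{1/5}})$, and summing over $k$ gives the two-point estimates. The one-point estimates follow in the same way with $F_2=1$.
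\end{proof}

\section{Upper bounds on the transform}

\begin{lemma}\label{second}
If $(P,\phi,\lambda)$ is admissible and $\phi$ is supported in an interval $I$, then
$$\Big\|\int ZP\tilde b^\pm\phi\,e^{i\lambda u}du\Big\|_T^2\ll A\nu^2|I|\sup_{u\in I}\|\EE_{z_0}(u)P(u)\|_2^2+\LL^{-B}.$$
For the minus sign, the factor $A$ may be omitted.
\end{lemma}

\begin{proof}
By \eqref{mv} and the sentence following it, we may pass to the random model with $\lambda$ constant. By \eqref{sep} and Lemma \ref{crude}, we may replace $Z$ by $\EE_T=\EE_{z_K}R$, and then by $\tilde\EE R$. Conditioning on the primes up to $z_K$, we are left with
$${\sum_m}^\flat\frac1m\E\Big|\int\tilde\EE P\tilde b^\pm\phi\,e^{i\lambda u}m^{-ihu}du\Big|^2.$$
The term $m=1$ is negligible by \eqref{sep}. By Lemma \ref{rough}(i), the rest is $O(\varpi\int_I\E|\tilde\EE P\tilde b^\pm|^2)$. Up to a negligible error, we may replace $\tilde\EE$ and $\tilde b^\pm$ here by $\EE_{z_K}$ and $b^\pm$. By \eqref{walk} and independence, the expectation is then $O(e^K\|\EE_{z_0}P\|_2^2\,\E W^\pm)$. Since $\varpi e^K\ll1$, Proposition \ref{mom} finishes the proof.
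\end{proof}

For $\rho\ge r$, define
$$\V(\rho):=|M(0)|\sup_{|x|\le\rho,\ |\lambda-\lambda_0|\le\rho}|V(x,\lambda)|.$$

\begin{proposition}\label{upper}
One has $\E_T\V(\rho)\ll\rho^C\nu$ for all $\rho\ge r$. For $2\le U\le\LL^{1/2}$, one has
\begin{equation}\label{lowfreq}
\E_T\Big|\int V(x,\lambda_\tau)|M(x)|\eta(x/U)\,dx\Big|\ll r^C\nu\sqrt{U\log U}.
\end{equation}
\end{proposition}

\begin{proof}
Consider $\mathcal I:=\int fP\phi e^{i\lambda u}du$, with $\phi^{(j)}\ll_j1$, in two cases.
\begin{itemize}
\item[(a)] $P=M(0)$, $\lambda$ is constant, and $\phi$ is supported in $[s-1,s+1]$. Put $U=2$ and $Q=r+|s|+|\lambda-\lambda_0|$.
\item[(b)] $P=|M(u-s)|$, $\lambda=\lambda_\tau$, and $\phi(u)=\eta((u-s)/U)$. Put $Q=r+|s|$.
\end{itemize}
We claim that $\E_T|\mathcal I|\ll Q^C\nu\sqrt{U\log U}$. If $Q>\LL^{1/2}$, this follows from Lemma \ref{crude}(iii). Otherwise $(P,\phi,\lambda)$ is admissible, and by \eqref{fZ} we may replace $f$ by $Z$. Outside the event in Lemma \ref{barrier}(ii), we may insert the factor $b^+$. Replacing $b^+$ by $\tilde b^+$ then costs a negligible amount in $L^1(\P_T)$, by Cauchy--Schwarz. Lemmas \ref{second} and \ref{crude}(i) give, for a suitable $C$ and all $x\ge1$,
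$$\P_T\big(|\mathcal I|>xQ^C\nu\sqrt U\big)\ll Ax^{-2}+Ure^{-A}+\LL^{-B}.$$
Let $C'$ be a large constant. For $x\le\LL^{C'}$ take $A=2\log(xUr)$, and for larger $x$ use Lemma \ref{crude}(iii) and Chebyshev's inequality. Integrating in $x$ proves the claim.

The integral in \eqref{lowfreq} is the average of case (b) over $s$ with the weight $\pi^{-1/2}e^{-s^2}$, so \eqref{lowfreq} follows. A partition of unity and case (a) give $\E_T|M(0)V(x,\lambda)|\ll(r+|x|+|\lambda-\lambda_0|)^C\nu$. Finally, for each $y_0$, the function $e^{(y-y_0)^2}|V(x,2y)|$ is the modulus of an entire function of $x+iy$. So $|V|$ at any point is bounded by a constant times its integral over a unit neighbourhood, and the bound for $\V(\rho)$ follows.
\end{proof}

\section{A twisted fourth moment}

In this section and the next, $A:=10\log r$. With $\phi_0(u):=e^{-u^2}\eta(u)$, define
\begin{align*}
\A^\pm(x,\lambda)&:=\int Z(u)M(u)\tilde b^\pm(u)\phi_0(u-x)e^{i\lambda u}du,\\
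Y&:=\iint\eta\Big(\frac xr\Big)\eta\Big(\frac{\lambda-\lambda_0}r\Big)\A^+(x,\lambda)\overline{\A^-(x,\lambda)}\,dx\,d\lambda.
\end{align*}
Thus $Y$ measures the energy of the mollified zeta function in a box of side about $r$. The mean of $Y$ is covered by \eqref{mv}, but its mean square is not. For real $\ell$, let $Y_\ell^*$ be obtained from $Y$ by replacing $Z(u)$, in $\A^+$ only, by the dual sum
$$Z_\ell^*(u):=e^{-ih\ell u}\sum_mW(\ell-\log m)\overline{X(m)}m^{-1/2+ihu}.$$

\begin{proposition}\label{fourth}
With $\ell$ ranging over $[\log\frac T{4\pi},\log\frac{3T}{2\pi}]$, one has
$$\E_T|Y|^2\le\E|Y|^2+\sup_\ell\E|Y_\ell^*|^2+O(T^{-1/5}).$$
\end{proposition}

\begin{proof}
Expanding everything except the factor $Z$ in $\A^+$, we may write
\begin{align*}
Y&=\sum_aX(a)\sum_mF_a(\log m)X(m)m^{-1/2},\\
Y_\ell^*&=\sum_aX(a)\sum_mF_a(\ell-\log m)\overline{X(m)}m^{-1/2},
\end{align*}
where $a$ runs over finitely many positive rationals and $F_a\in C_c^\infty(\R)$. Write $a/a'=c/d$ in lowest terms, and $\hat\Omega(\omega):=\int\Omega(x)e^{-ix\omega}dx$. Then
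$$\E_T|Y|^2=\sum_{a,a',m,m'}\frac{F_a(\log m)\overline{F_{a'}(\log m')}}{\sqrt{mm'}}\,\hat\Omega\Big(T\log\frac{mc}{m'd}\Big).$$
The terms with $j:=mc-m'd=0$ give $\E|Y|^2$. For $j\ne0$, we replace $m$ by $m'd/c$ in the smooth weights and $\log\frac{mc}{m'd}$ by $\frac j{m'd}$. We then apply Poisson summation to $m'\equiv-j\bar d\pmod c$. The contribution of $(a,a',j)$ becomes
\begin{equation}\label{poisson}
\frac1{\sqrt{cd}}\sum_{l\in\mathbb Z}e\Big(-\frac{lj\bar d}c\Big)\int_0^\infty F_a(\log dx)\overline{F_{a'}(\log cx)}\,\hat\Omega\Big(\frac{Tj}{cdx}\Big)e(-lx)\frac{dx}x,
\end{equation}
where $e(x):=e^{2\pi ix}$.

We first bound the errors, namely the effect of the replacements and the terms $l\ne0$. Let $\delta>0$ be a small absolute constant; we may assume that $L\ge1/\delta$. Since $M$ and $\tilde b^\pm$ are short, $Y$ is a superposition, of total mass $T^{O(\delta)}$, of expressions $X(s)Z(u)\overline{Z(v)}$. Here $|u|,|v|\le2r$, and $s$ is a rational with numerator and denominator at most $T^{O(\delta)}$. By sesquilinearity it suffices to treat two such expressions. Then $a=s/n$ and $a'=s'/n'$, and
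$$F_a(x)=W(\log n)n^{-1/2+ihv}W(x)e^{-ihux},$$
and similarly for $a'$. All of $m,m',n,n'$ are $T^{1/2+O(\delta)}$. For fixed integers $s_1,s_2\le T^{O(\delta)}$ we have $c=s_1n'/g$ and $d=s_2n/g$, where $g=(s_1n',s_2n)$.

By the decay of $\hat\Omega$, both before and after the replacements, we may restrict at a cost $O(T^{-B})$ to $0<|j|\le T^{O(\delta)}$ and $c,d=T^{1/2+O(\delta)}$. In particular $g\le T^{O(\delta)}$. There are $T^{1+O(\delta)}$ remaining terms $(n,n',j,m')$, and the replacements change each by $T^{-2+O(\delta)}$. This is acceptable.

By integration by parts we may also restrict to $|l|\le T^{O(\delta)}$. Fix $n',g,j$ and $l\ne0$, which fixes $c$. Then $d$ runs over the multiples of $s_2/(s_2,g)$ that are coprime to $c$. The coefficient of $e(-lj\bar d/c)$ in \eqref{poisson} has size and total variation in $d$ at most $T^{-1+O(\delta)}$. Weil's bound and completion \cite[Chapters 11--12]{ik} give, for any interval $I$,
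$$\sum_{d\in I,\ (d,c)=1}e(b\bar d/c)\ll(1+|I|/c)\,c^{1/2+\delta}(b,c)^{1/2}.$$
By partial summation, the sum over $d$ is $T^{-3/4+O(\delta)}$. Summing over $n',g,j,l$ gives $T^{-1/4+O(\delta)}$, which is again acceptable.

It remains to evaluate the terms $l=0$. Poisson summation in $j$ gives
$$\sum_{j\ne0}\hat\Omega\Big(\frac{Tj}{cdx}\Big)=\frac{2\pi cdx}T\sum_{k\ge1}\Omega\Big(\frac{2\pi kcdx}T\Big)-1.$$
In the $k$th term substitute $2\pi kcdx=2\pi e^\ell$. These terms give the average, over $2\pi e^\ell$ distributed as $\tau$, of
$$\sum_{a,a'}\sum_{k\ge1}\frac{F_a(\ell-\log kc)\overline{F_{a'}(\ell-\log kd)}}{k\sqrt{cd}}=\E|Y^*_\ell|^2.$$
After a change of variable, the term $-1$ gives
$$-\int_\R\sum_{a,a'}(cd)^{-1/2}F_a(x-\log a)\overline{F_{a'}(x-\log a')}\,dx.$$
The kernel $(cd)^{-1/2}=\prod_pp^{-|v_p(a)-v_p(a')|/2}$ is positive semidefinite, since each factor is a Fourier coefficient of a Poisson kernel. So this term is at most zero.
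\end{proof}

\section{A lower bound on the transform}

\begin{proposition}[Concentration]\label{conc}
There is $\mu\asymp r^{11/10}\nu^2$ such that $\E_T|Y-\mu|^2\ll r^{-3/2}\mu^2$.
\end{proposition}

\begin{proof}
Put
$$\kappa(u,v):=\int\eta(\omega/r)e^{i\omega(u-v)}d\omega\int\eta(x/r)\phi_0(u-x)\phi_0(v-x)\,dx.$$
This kernel is supported in $|u|,|v|\le2r$, its derivatives of order $j$ are $O_j(r^{j+1})$, and
$$\kappa(u,v)\ll r(1+r|u-v|)^{-2},\qquad\kappa(u,u)\ge0,\qquad\int\kappa(u,u)\,du\asymp r^2.$$
Set $\mu:=2\pi\varpi e^K\pp\int\kappa(u,u)\,du$, which has the stated size. By \eqref{mv} and Proposition \ref{fourth}, it suffices to show that
\begin{equation}\label{goal}
\E Y=\mu(1+O(r^{-3/2})),\quad\E|Y|^2=\mu^2(1+O(r^{-3/2})),\quad\E|Y_\ell^*|^2\ll r^{-3/2}\mu^2.
\end{equation}
We suppress negligible errors throughout.

As in Lemma \ref{second}, we may replace $Z$ by $\tilde\EE R$. Since $h\ell=2\lambda_0+O(1)$, we may likewise replace $Z_\ell^*(u)$ by $e^{-ih\ell u}\overline{\tilde\EE(u)R(u)}$. Thus, in $L^2(\P)$,
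$$Y=\iint\Psi(u,v)R(u)\overline{R(v)}\,du\,dv,\qquad Y_\ell^*=\iint\Psi^*(u,v)\overline{R(u)R(v)}\,du\,dv,$$
where
$$\Psi(u,v):=\kappa(u,v)e^{i\lambda_0(u-v)}(\tilde\EE M\tilde b^+)(u)\overline{(\tilde\EE M\tilde b^-)(v)}.$$
The kernel $\Psi^*$ is obtained by replacing $\tilde\EE(u)$ by $e^{-ih\ell u}\overline{\tilde\EE(u)}$. Both kernels are independent of $R$, and $|\Psi^*|=|\Psi|$. By \eqref{walk}, \eqref{moll} and Lemmas \ref{crude}(iv) and \ref{barrier}(i),
\begin{equation}\label{psi2}
\E|\Psi(u,v)|^2\ll\kappa(u,v)^2e^{2K}\,\E W^+(u)W^-(v).
\end{equation}

Expand $\E|Y|^2$ as an integral over $u,v,u',v'$, and apply Lemma \ref{rough}(iv). This produces four factors $\Upsilon$, attached to the edges of the cycle $u,v,v',u'$. Write each as $1+(\Upsilon-1)$. The resulting sixteen terms are indexed by the set of edges carrying $\Upsilon-1$, and fall into four classes.

\emph{Terms in which some vertex meets no chosen edge.} These are negligible, because $\int\Psi\,du$ and $\int\Psi\,dv$ are negligible by \eqref{sep}.

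\emph{Terms with at least three edges.} Three edges form a path through all four vertices. We have $W^-\ll e^{K-2K^{1/5}}$ and $\E W^+\ll1$. By \eqref{psi2} and Lemma \ref{rough}(iii), these terms are
$$\ll r^2e^{3K-2K^{1/5}}\cdot r\cdot(L^{21}\varpi)^3L^{20}\ll L^{84}e^{-2K^{1/5}}r^{-19/10}\mu^2\ll r^{-19/10}\mu^2,$$
since $K\asymp L$.

\emph{The matching $uu'$, $vv'$.} By two applications of Lemma \ref{rough}(i), this term is
\begin{equation}\label{noise}
{\sum_{m,n>1}}^{\flat}\frac1{mn}\E\Big|\iint\Psi(u,v)m^{-ihu}n^{ihv}\,du\,dv\Big|^2\ll\varpi^2\iint\E|\Psi|^2.
\end{equation}
By \eqref{psi2} and Proposition \ref{mom}, the right side is
$$\ll\frac{A\mu^2}{r^4}\iint\kappa(u,v)^2(1+\eps(u-v))\,du\,dv\ll\frac{A\mu^2}{r^4}\Big(r^2+r^3\frac{\log r}{r^{9/10}}\Big)\ll r^{-3/2}\mu^2.$$

\emph{The matching $uv$, $u'v'$.} This term is $\E|Y_0|^2$, where
$$Y_0:={\sum_{m>1}}^\flat\frac{g([m])}m,\qquad g(\omega):=\iint\Psi(u,v)e^{-i\omega(u-v)}du\,dv.$$
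For $|\omega-\lambda_0|\ge\Delta$, \eqref{sep} gives $\|g(\omega)\|_2\ll\LL^C(r/|\omega-\lambda_0|)^B$. So these frequencies contribute negligibly, both to $Y_0$ and to $\int g$. Lemma \ref{rough}(ii) and Fourier inversion now give $Y_0=2\pi\varpi\int\Psi(u,u)\,du$. Using \eqref{walk} and $b^+b^-=b^-$, we get
$$Y_0=(1+O(r^{-10}))\,2\pi\varpi e^K\int\kappa(u,u)|M(u)\EE_{z_0}(u)|^2W^-(u)\,du.$$
Here $M\EE_{z_0}$ is independent of $W^-$. By \eqref{moll} and Proposition \ref{mom}, we have $\E Y_0=\mu(1+O(r^{-10}))$ and
$$\frac{\E|Y_0|^2}{\mu^2}-1\ll r^{-10}+r^{-2}\iint_{|u|,|v|\le2r}\eps(u-v)\,du\,dv\ll r^{-3/2}.$$

This proves the second estimate in \eqref{goal}. The first follows too, since $\E Y=\E\iint\Psi(u,v)\Upsilon(u-v)=\E Y_0$. For $Y_\ell^*$, the edges are $uu'$, $uv'$, $vu'$ and $vv'$. The first two classes are treated as before. By Cauchy--Schwarz, both matchings are now bounded by the right side of \eqref{noise}. This proves the third estimate.
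\end{proof}

We can now remove the barrier and the mollifier.

\begin{proposition}\label{twosided}
There is a constant $C_1$ such that, outside an event of $\P_T$-probability $O(r^{-3/2})$,
$$|M(0)M^\dagger(0)|\ge\tfrac12,\qquad\V(\rho)\le\rho^{C_1}\nu\ \text{ for all }\rho\ge r,\qquad\V(2r)\ge r^{-C_1}\nu.$$
\end{proposition}

\begin{proof}
Each assertion below holds outside an event of probability $O(r^{-3/2})$. The first claim follows from \eqref{moll} and \eqref{mv}. The second, with some exponent $C_2$, follows from Proposition \ref{upper} and Markov's inequality over dyadic $\rho$.

Let $\|\cdot\|_\square$ be the $L^2$ norm on the box $|x|,|\lambda-\lambda_0|\le r$. Proposition \ref{conc} gives $|Y|\gg\nu^2$, and Lemma \ref{second} with \eqref{moll} gives $\|\A^-\|_\square\le r^2\nu$. Hence $\|\A^+\|_\square\gg r^{-2}\nu$. By Lemma \ref{barrier}, Lemma \ref{crude}(iii) and \eqref{fZ}, we may delete $\tilde b^+$ from $\A^+$ and then replace $Z$ by $f$. So $\|\A\|_\square\gg r^{-2}\nu$, where
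$$\A(x,\lambda):=\int f(u)M(u)\phi_0(u-x)e^{i\lambda u}du.$$
By Fourier inversion,
$$\A(x,\lambda)=\frac1{2\sqrt\pi}\int V(x,\lambda-\omega)\hat M(x,\omega)\,d\omega,\qquad\hat M(x,\omega):=\int M(u)\eta(u-x)e^{i\omega u}du.$$
Let $\mathcal M(\omega)$ be the norm of $M^\dagger(0)\hat M(\cdot,\omega)$ in $L^2[-r,r]$. The first claim then gives
$$r^{-2}\nu\ll\|\A\|_\square\ll r^{1/2}\int\V(r+|\omega|)\mathcal M(\omega)\,d\omega.$$
By Lemma \ref{crude}(i) and \eqref{mv}, $\E_T\mathcal M(\omega)\ll r^C$. The frequencies of $M$ lie in $[0,r/2]$, so \eqref{sep} improves this to $r^C|\omega|^{-B}$ for $|\omega|\ge r$. By Markov's inequality,
$$\int_{|\omega|\le r}\mathcal M(\omega)\,d\omega\le r^C,\qquad\int_{|\omega|>r}(2|\omega|)^{C_2}\mathcal M(\omega)\,d\omega\le r^{-10}.$$
Therefore $r^{-2}\nu\ll r^C\V(2r)+r^{-9}\nu$. As $r_0$ is large, the third claim follows.
\end{proof}

\section{Counting the real zeroes}

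By \eqref{FV} and Proposition \ref{twosided}, for all $\tau\in[0.9T,2.1T]$ outside a set of measure $O(Tr^{-3/2})$, the entire function $\tilde F_\tau:=\nu^{-1}M(0)F_\tau$ satisfies
\begin{equation}\label{doubling}
\max_{|w|\le11r}|\tilde F_\tau(w)|\le e^{O(r^2)},\qquad\max_{|w|\le3r}|\tilde F_\tau(w)|\gg r^{-C_1}.
\end{equation}
Apply Jensen's formula at a point where the second maximum is attained, with radii $4r$ and $8r$. It shows that, for these $\tau$, the function $F_\tau$ has at most $C_3r^2$ zeroes in $|w|\le r$, for some constant $C_3$.

\subsection{The upper bound}

We first need a crude count valid for every $\tau$. Put
$$\mathcal U(\tau):=\sup_{|w|\le3\LL}e^{-(\Im w)^2}|F_\tau(w)|,\qquad Q(\tau):=\log\frac{\mathcal U(\tau)}{|G(\frac12+i\tau)|}\ge0,$$
with $G$ as in Lemma \ref{transform}. Jensen's formula at $-i\lambda_\tau/2$, with radii $\LL$ and $2\LL$, shows that $F_\tau$ has $O(\LL^2+Q(\tau))$ zeroes in $|w|\le\LL^{9/10}$. We claim that
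\begin{equation}\label{Qbound}
\int_{0.9T}^{2.1T}Q(\tau)\,d\tau\ll TL.
\end{equation}
Take the mollifier with $r=r_0$. By \eqref{FV} and Lemma \ref{crude}(iii), we have $\E_T|M(0)|\mathcal U\ll\LL^C$. By concavity, the integral of $\log(|M(0)|\mathcal U)$ is at most $O(TL)$. On the other hand, $M(0)$ is the value at $s=\frac12+i\tau$ of $\sum c_nn^{-s}$, where $c_1=1$ and $|c_n|\le1$. The function $G(s)\sum c_nn^{-s}$ is $T^{O(1)}$ for $0\le\Re s\le6$, and lies within $\frac12$ of $1$ on $\Re s=3$. Littlewood's lemma, with the usual bound $O(\log T)$ for the argument on the horizontal sides \cite[\S\S9.4, 9.9]{titch}, shows that the integral of $\log|G(\frac12+i\tau)M(0)|$ is at least $-O(T)$. This proves \eqref{Qbound}.

Call $z/2-\pi h^2/8$ the \emph{position} of a real zero $z$ of $H_t$. Let $r$ run over the numbers $2^jr_0$, up to the largest one $r_1$ not exceeding $\LL^{9/10}$. For each $r$, partition the line into intervals of length $rh/2$, in a nested fashion, and consider the intervals that meet $[T,2T]$. If $\tau$ lies in such an interval, then every position in the interval gives a zero of $F_\tau$ in $|w|\le r$. Call the interval \emph{heavy} if it contains more than $C_3r^2$ positions. A heavy interval lies in the exceptional set for \eqref{doubling}, so there are $O(r^{-5/2}T/h)$ of them.

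Every position in $[T,2T]$ lies in a non-heavy interval of scale $r_0$, or in a non-heavy interval with a heavy half, or in a heavy interval of scale $r_1$. In the last case we use the crude count, averaged over $\tau$ in the interval, together with \eqref{Qbound}. The total number of positions is therefore
$$\ll\frac Th\Big(r_0+\sum_rr^{-5/2}r^2+r_1^{-5/2}\LL^2+\frac L{r_1}\Big)\ll\frac Th.$$

\subsection{The lower bound}

Now fix $r$ to be a large constant, and allow implied constants to depend on it. Since $M$ has frequencies in $[0,r]$, its derivative is its convolution with a fixed Schwartz function. So $\E_T|M^\dagger(0)M'(u)|\ll1$ for $|u|\le1$, by Lemma \ref{crude}(i) and \eqref{mv}. Recall also that $|M(0)M^\dagger(0)|\ge\frac12$ with high probability. Hence, for a small constant $\delta>0$, there is a set $\mathcal T\subset[T,2T]$ of measure at least $3T/4$ on which \eqref{doubling} holds and $|M(x)|\ge|M(0)|/2$ for $|x|\le\delta$. By Montel's theorem and the identity theorem, \eqref{doubling} implies that $\int_{-\delta}^\delta|\tilde F_\tau|\gg1$.

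Let $U\ge4$ be a large constant, on which implied constants do not depend in this paragraph and the next. Put $\mathcal J(\tau):=|V(0,\lambda_\tau)M(0)|$. By \eqref{FV}, we have $|F_\tau(x)M(x)|=\mathcal J(\tau+hx)+O(T^{-1/4})$ for $|x|\le U$. It follows that
$$\Theta(\tau):=\int_{-\delta}^\delta\mathcal J(\tau+hx)\,dx\gg\nu\qquad(\tau\in\mathcal T).$$

Say that $H_t$ \emph{changes sign robustly} on an interval if it takes there both a value above $e^{-T^{3/2}}$ and a value below $-e^{-T^{3/2}}$. Let $\mathcal S$ be the set of $\tau\in[T,2T]$ for which it does not do so on $[2\tau'-2hU,2\tau'+2hU]$. For $\tau\in\mathcal S$, Lemma \ref{transform} shows that $V(x,\lambda_\tau)$ has constant argument on $|x|\le U$, up to an additive error $O(T^{-1/3})$. Hence
$$\int_{-U/4}^{U/4}\Theta(\tau+hx)\,dx\ll\Big|\int V(x,\lambda_\tau)|M(x)|\eta(x/U)\,dx\Big|+T^{-1/5}.$$
Suppose that $|\mathcal S|\ge T/2$. Then $\mathcal S+hx$ meets $\mathcal T$ in measure at least $T/5$ for every $|x|\le U/4$. Integrating over $\mathcal S$ and using \eqref{lowfreq}, we get $U\nu T\ll\nu T\sqrt{U\log U}$. This is false if $U$ is large enough.

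We fix such a $U$, and then choose $C_0$. Since $|\mathcal S|<T/2$, there are $\gg T/h$ disjoint subintervals of $[T,5T]$ on which $H_t$ changes sign robustly.

\subsection{Proof of Theorem \ref{main}}

We now drop the assumption $\LL\ge C_0$. If $h\log T\ge2C_0$, sum the upper bound above over dyadic ranges between $T^{1/2}$ and $T$, and use Lemma \ref{total} for the remaining zeroes. This gives $N_t(T)\ll T/h$. If $h\log T<2C_0$, then Lemma \ref{total} gives $N_t(T)\ll T\log T$. This proves the upper bound.

For the lower bound, it suffices to count sign changes in $[0,6T]$. If $h\log T\ge C_0$, we have already found $\gg T/h$ of them. Otherwise put $t':=-C_0^2/\log^2T$, so that $-t_0\le t'<t$ for large $T$. Then $H_{t'}$ changes sign robustly on $\gg T\log T$ disjoint subintervals of $[T,5T]$. By \eqref{heat} and the boundedness of $H_t$ on $\R$, the function $H_{t'}$ agrees on $[T,5T]$ with a Gaussian convolution of $H_t1_{[0,6T]}$, up to an error $O(e^{-cT^2})$. That convolution therefore has $\gg T\log T$ sign changes. Convolution of a bounded function with a Gaussian does not increase its number of sign changes \cite{karlin}. So $H_t$ has $\gg T\log T$ sign changes in $[0,6T]$, and the proof is complete. \qed

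\end{document}
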